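\documentclass[12pt,a4paper]{article}
\usepackage{amssymb, amsfonts, amsthm, amsmath, fullpage, mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\usepackage[hidelinks]{hyperref}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Gb}{\overline{\mathcal{G}}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Cp}{Cap}

\title{Collision properties of random walk traces\\in three dimensions and on arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that two independent random walks on the trace of a three-dimensional simple random walk collide infinitely often, as conjectured by Croydon, Shiraishi and Watanabe. The same holds for the trace of any transient random walk on any countable group, and of simple random walk on any transient vertex-transitive graph. For simple random walk on a transitive graph, we also show that three walks on the trace collide infinitely often unless the graph has quadratic or cubic volume growth, in which case they do not. The main tool is a general theorem: the infinite collision property passes from a recurrent unimodular graph to every member of an equivariant family of nested subgraphs. Finally, we construct a bounded-degree tree whose random walk trace supports only finitely many collisions.
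\end{abstract}

\tableofcontents

\section{Introduction}

Unlike recurrence, the property that two independent random walks meet infinitely often is not inherited by subgraphs: Krishnapur and Peres \cite{KP} showed that it fails on the comb, which is contained in $\Z^2$. Two general methods for establishing it are in wide use. The criterion of Barlow, Peres and Sousi \cite{BPS} requires effective resistances to be compared up to constants, uniformly over large sets. The theorem of Hutchcroft and Peres \cite{HP} requires only recurrence, but applies to unimodular graphs, which look statistically the same from all their vertices. (See \cite{AM, CDA, DNNS} for recent work on double and triple collisions.)

The trace of a transient random walk is a natural graph for which both methods run into difficulty. It is recurrent \cite{BGL}, but its starting point is special, so that it is not unimodular, and its resistances are hard to estimate. Croydon, Shiraishi and Watanabe \cite{CSW} used sharp resistance asymptotics and a careful heat kernel analysis to prove that three walks on the trace in $\Z^4$ collide infinitely often. For $\Z^3$, they showed that there are only finitely many triple collisions, and conjectured that there are infinitely many double ones \cite[Remark 1.4(c)]{CSW}. Much less is known about the geometry of the trace in this dimension. Even for its Brownian counterpart, growth exponents for distance and resistance have only recently been shown to exist \cite{BaH, Sh}. In this article we prove the conjecture by a method that needs no resistance estimates, and which therefore applies far beyond the integer lattice.

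To state the results, let $S=(S_n)_{n\geq 0}$ be one of the following, started from a point $o$:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(A)] a random walk on a countable group, with an arbitrary step distribution;
\item[(B)] simple random walk on an infinite, connected, locally finite, vertex-transitive graph;
\item[(C)] simple random walk on a reversible random rooted graph $(\Gamma,o)$, meaning that $(\Gamma,S_0,S_1)$ and $(\Gamma,S_1,S_0)$ have the same law.
\end{itemize}
No symmetry or moment condition is imposed in (A), and (C) covers the infinite cluster of supercritical percolation on $\Z^d$. We write $P$ and $E$ for the law of $S$ and its expectation. The \emph{trace} $\G$ is the graph with vertices $S_n$, $n\geq 0$, and with edges those pairs $\{S_n,S_{n+1}\}$, $n\geq0$, for which $S_n\neq S_{n+1}$. Given $\G$, let $X^1,X^2,X^3$ be independent discrete-time simple random walks on $\G$ started from $o$. We say that $\G$ has the \emph{infinite collision property} if, almost surely, $X^1_n=X^2_n$ for infinitely many $n$. The \emph{infinite triple collision property} is defined in the same way from the event $X^1_n=X^2_n=X^3_n$.

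\begin{theorem}\label{mr1}
Suppose that $S$ is as in (A), (B) or (C), and is transient. Then $\G$ has the infinite collision property, $P$-almost surely. In particular, this is true for simple random walk on $\Z^3$.
\end{theorem}

For three walks, we obtain a complete classification of transitive graphs. Recall that the balls of such a graph either have volume comparable to $r^d$ for some integer $d\geq1$, or grow faster than any polynomial, in which case we set $d=\infty$. We call $d$ the \emph{growth degree}.

\begin{theorem}\label{mr2}
Let $S$ be as in (B), on a graph of growth degree $d$. If $d=1$ or $4\leq d\leq\infty$, then $\G$ has the infinite triple collision property, $P$-almost surely. If $d\in\{2,3\}$, then almost surely only finitely many triple collisions occur.
\end{theorem}

\begin{remark}
(a) For $\Z^4$, Theorem \ref{mr2} gives a new proof of \cite[Theorem 1.1]{CSW}, though not of the lower bound on the collision rate found there. The only estimate we use is $P(S_n=o)=O(n^{-2})$. The infinite triple collision property holds for every walk in (A) that satisfies this bound; see Section \ref{3coll}.\\
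(b) By \cite{Ast}, on graphs of bounded degree the infinite collision property is equivalent to its analogue for constant-speed walks in continuous time. By duality (see \cite[Chapter V]{Lig} or \cite{AM}), Theorem \ref{mr1} thus implies that the voter model on the three-dimensional trace has no extremal stationary distributions other than the two consensus states.
\end{remark}

Both theorems rest on a one-sided version of the theorem of Hutchcroft and Peres. By a \emph{network} on a countable set $V$, we mean a symmetric function $\omega:V^2\to[0,\infty)$ that vanishes on the diagonal and is such that each $\omega(x,\cdot)$ has finite support. Put $\mu^\omega(x):=\sum_y\omega(x,y)$. The random walk $X$ on $\omega$ jumps from $x$ to $y$ with probability $\omega(x,y)/\mu^\omega(x)$, and its heat kernel is
\[p_n(x,y):=\frac{P^\omega_x(X_n=y)}{\mu^\omega(y)}.\]
Graphs are regarded as networks with unit conductances. A \emph{nested family} in $\omega$ is a collection of networks $(\omega_x)_{x\in V}$ on $V$ such that $\omega_x\leq\omega$ and $\mu^{\omega_x}(x)>0$ for each $x$, and
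\[\omega_x\leq\omega_y\quad\text{or}\quad\omega_y\leq\omega_x,\qquad\forall x,y\in V.\]
A random quadruple $(V,\omega,(\omega_x)_{x\in V},o)$ with $o\in V$ is called \emph{unimodular} (cf.\ \cite{AL}) if it satisfies the mass transport principle
\begin{equation}\label{mtp}
\mathbf{E}\sum_{y\in V}F(o,y)=\mathbf{E}\sum_{x\in V}F(x,o)
\end{equation}
whenever $F(x,y)\geq0$ is a measurable function of the isomorphism class of $(V,\omega,(\omega_z)_{z\in V},x,y)$.

\begin{theorem}\label{mr3}
Let $(V,\omega,(\omega_x)_{x\in V},o)$ be unimodular. Suppose that $\mathbf{E}\mu^\omega(o)<\infty$, and that, almost surely, $\omega$ is infinite, connected and recurrent, and $(\omega_x)_{x\in V}$ is a nested family in $\omega$.\\
(a) Two independent walks on $\omega_o$ started from $o$ collide infinitely often, almost surely.\\
(b) If the heat kernel of $\omega$ satisfies $\sum_np_{2n}(o,o)^2=\infty$ almost surely, then the same is true for three walks.
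\end{theorem}

\begin{remark}
(a) When $\omega_x=\omega$ for all $x$, part (a) is the theorem of \cite{HP}. Nestedness cannot be dropped, as is seen by taking $\omega=\Z^2$ and $\omega_x$ to be the translate of the comb by $x$.\\
(b) For traces, $\omega$ will be the trace of a two-sided walk, and $\omega_x$ the part of it drawn after a visit to $x$. Other examples covered by part (a) are the restriction to a half-plane of any stationary field of positive conductances on $\Z^2$ with finite mean, and the restriction to $\{0,1,2,\dots\}$ of any recurrent stationary random graph on $\Z$ that has finite mean degree and contains the nearest-neighbour edges.
\end{remark}

The idea behind Theorem \ref{mr3} is that, although collision probabilities are not monotone in the network, the capacity of a subset of the diagonal in the product network is. We insert the vertices of a finite set one at a time, in the order given by the nesting, and enlarge the network as we go. If two walks on $\omega_x$ started from $x$ have a chance of never meeting again, then inserting $x$ raises the capacity by a definite amount. Finitely many collisions on $\omega_o$ would therefore force the diagonal to have positive capacity per vertex in $\omega$. The argument of \cite{HP} shows that this capacity per vertex is zero.

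The trace of simple random walk is recurrent on every locally finite graph \cite{BGL}, and so one might ask whether Theorem \ref{mr1} needs any homogeneity at all. Our last result shows that it does.

\begin{theorem}\label{mr4}
There is a transient tree of maximal degree four for which, almost surely, two independent walks on the trace of simple random walk collide only finitely often.
\end{theorem}

The article proceeds as follows. Section \ref{capsec} contains the capacity bounds and the proof of Theorem \ref{mr3}. In Section \ref{2coll}, we introduce the two-sided trace and deduce Theorem \ref{mr1}. The heat kernel bounds of Section \ref{hksec} are used in Section \ref{3coll} to prove Theorem \ref{mr2}, and the tree of Theorem \ref{mr4} is constructed in Section \ref{exsec}.

The letters $c$ and $C$ stand for positive finite constants, which may depend on the law of $S$ and differ between occurrences. Time intervals consist of integers, and $S[a,b]:=\{S_n:a\leq n\leq b\}$.

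\section{Capacity bounds}\label{capsec}

In this section, we prove Theorem \ref{mr3}. After fixing notation in Subsection \ref{cap-pre}, we bound the capacity of the diagonal from below in Subsection \ref{cap-low} and from above in Subsection \ref{cap-up}. The two bounds are compared in Subsection \ref{cap-end}.

\subsection{Notation and preliminary results}\label{cap-pre}

We refer to \cite[Chapter 2]{LP} for background on electrical networks. The energy of a function $f$ on a network $\omega$ is
\[\En(f):=\frac12\sum_{x,y}\omega(x,y)(f(x)-f(y))^2.\]
We write $\tau_K$ and $\tau_K^+$ for the first time $n\geq0$, respectively $n\geq1$, at which a walk is in $K$. The capacity of a finite set $K$ has the two standard descriptions
\begin{equation}\label{capdef}
\inf\left\{\En(f):\:f\text{ has finite support},\ f|_K=1\right\}=\sum_{x\in K}\mu^\omega(x)P_x^\omega(\tau_K^+=\infty).
\end{equation}
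The network need not be connected here, and isolated points contribute zero.

Fix $k\in\{2,3\}$. Then $k$ independent walks on $\omega$ form the random walk on the \emph{product network} on $V^k$, whose conductances are $\prod_{i=1}^k\omega(x_i,y_i)$. For $A\subseteq V$, let
\[\Delta_A:=\{(x,\dots,x):\:x\in A\}\subseteq V^k.\]
Let $e^\omega_A(x)$ be the probability that $k$ independent walks on $\omega$ started from $x$ have no collision in $A$ at a positive time, that is, that $\tau^+_{\Delta_A}=\infty$. For finite $F\subseteq V$, write $\Cp^\omega(F)$ for the capacity of $\Delta_F$ in the product network. By \eqref{capdef}, this is non-decreasing in both $\omega$ and $F$, and
\begin{equation}\label{capsum}
\Cp^\omega(F)=\sum_{x\in F}\mu^\omega(x)^ke^\omega_F(x).
\end{equation}

We will use two standard facts about unimodularity \cite{AL}. The identity \eqref{mtp} continues to hold when independent identically distributed labels are attached to the vertices. Also, a property that holds almost surely at the root holds almost surely at every vertex.

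\subsection{Capacity lower bound}\label{cap-low}

The following deterministic inequality is the only place where nestedness is used.

\begin{proposition}\label{caplower}
Let $(\omega_x)_{x\in V}$ be a nested family in $\omega$, and let $F\subseteq A\subseteq V$ with $F$ finite. Then
\[\Cp^\omega(F)\geq\sum_{x\in F}\mu^{\omega_x}(x)^ke_A^{\omega_x}(x)^2.\]
\end{proposition}

We need a classical computation of the effect on the capacity of adding one point.

\begin{lemma}\label{increment}
For any network $\omega$, finite set $F$ and point $x\notin F$ with $\mu^\omega(x)>0$,
\[\Cp^\omega(F\cup\{x\})-\Cp^\omega(F)\geq\mu^\omega(x)^ke^\omega_{F\cup\{x\}}(x)^2.\]
\end{lemma}
\begin{proof}
We work in the product network, and write $\pi$ for its vertex measure. Set $K:=\Delta_F$, $z:=(x,\dots,x)$, $a:=e^\omega_{F\cup\{x\}}(x)$ and $b:=P_z(\tau_K<\tau_z^+)$. By monotonicity, we may assume that $a>0$. Decomposing the walk into excursions from $z$ gives $P_z(\tau_K=\infty)=a/(a+b)$. Reversibility gives $\sum_{y\in K}\pi(y)P_y(\tau_z<\tau_K^+)=\pi(z)b$. Hence, by \eqref{capsum}, the difference of the capacities is
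\[\pi(z)a-\sum_{y\in K}\pi(y)P_y(\tau_z<\tau_K^+)P_z(\tau_K=\infty)=\pi(z)\frac{a^2}{a+b}.\]
Since $a+b\leq1$ and $\pi(z)=\mu^\omega(x)^k$, the result follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{caplower}]
List the points of $F$ as $x_1,\dots,x_n$, in such a way that $\omega_{x_1}\leq\dots\leq\omega_{x_n}$. Put $F_i:=\{x_1,\dots,x_i\}$ and $\kappa_i:=\Cp^{\omega_{x_i}}(F_i)$, with $F_0:=\emptyset$ and $\kappa_0:=0$. Lemma \ref{increment}, applied to $\omega_{x_i}$, shows that
\[\kappa_i\geq\Cp^{\omega_{x_i}}(F_{i-1})+\mu^{\omega_{x_i}}(x_i)^ke^{\omega_{x_i}}_{F_i}(x_i)^2\geq\kappa_{i-1}+\mu^{\omega_{x_i}}(x_i)^ke^{\omega_{x_i}}_{A}(x_i)^2.\]
The second inequality uses the monotonicity of the capacity in the network, and the inclusion $F_i\subseteq A$. It remains to sum over $i$ and note that $\kappa_n\leq\Cp^\omega(F)$.
\end{proof}

\subsection{Capacity upper bound}\label{cap-up}

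For the rest of the section, we assume the hypotheses of Theorem \ref{mr3}, with $k=2$ for part (a) and $k=3$ for part (b). In either case,
\begin{equation}\label{diverge}
\sum_{n\geq0}p_{2n}(o,o)^{k-1}=\infty\qquad\text{almost surely}.
\end{equation}
We abbreviate $\mu^\omega$ to $\mu$. Fix $M<\infty$, let $(\xi_x)_{x\in V}$ be independent fair $\{0,1\}$-valued labels, and define
\[A:=\{x\in V:\:\mu(x)\leq M,\ \xi_x=1\}.\]
The purpose of the labels will become clear in Subsection \ref{cap-end}. Our aim here is to show that $\Delta_A$ has zero capacity per vertex.

\begin{proposition}\label{capupper}
For each $\varepsilon\in(0,1)$, there is a partition of $V$ into finite cells, constructed equivariantly from $\omega$ and further independent labels, such that the cell $C_\varepsilon(o)$ containing $o$ satisfies
\[\lim_{\varepsilon\to0}\mathbf{E}\left(\frac{\Cp^\omega(A\cap C_\varepsilon(o))}{|C_\varepsilon(o)|}\right)=0.\]
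\end{proposition}

The first ingredient is the last collision argument of Hutchcroft and Peres \cite{HP}. We have only restricted it to $A$, and inserted Jensen's inequality to allow for three walks.

\begin{lemma}\label{hplem}
Almost surely on the event $\{o\in A\}$, it holds that $e_A^\omega(o)=0$.
\end{lemma}
\begin{proof}
Define
\[F(x,y):=\mu(x)\one_{\{y\in A\}}e^\omega_A(y)\sum_{n\geq0}P^\omega_x(X_n=y)^k.\]
Then $F(x,y)/\mu(x)$ is the probability that $k$ walks started from $x$ have a last collision in $A$, and that it takes place at $y$. Thus $\sum_yF(o,y)\leq\mu(o)$, and \eqref{mtp} implies that $\sum_xF(x,o)<\infty$ almost surely. On the other hand, by the symmetry of $p_n$, and Jensen's inequality for the probability measure $\mu(\cdot)p_n(o,\cdot)$,
\[\sum_x\mu(x)P_x^\omega(X_n=o)^k=\mu(o)^k\sum_x\mu(x)p_n(o,x)^k\geq\mu(o)^kp_{2n}(o,o)^{k-1}.\]
By \eqref{diverge}, the sum $\sum_xF(x,o)$ can therefore only be finite if $\one_{\{o\in A\}}e^\omega_A(o)=0$.
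\end{proof}

The second ingredient is the known fact that recurrent unimodular networks are hyperfinite (see \cite[Section 8]{AL}). We include a short proof, which uses a Poisson coupling of the kind studied in \cite{AS}.

\begin{lemma}\label{cells}
For each $\varepsilon\in(0,1)$, there is a partition of $V$ into finite cells, constructed equivariantly from $\omega$ and independent labels, with the following property. Given $\omega$, the probability that any two fixed vertices lie in the same cell tends to one as $\varepsilon\to0$.
\end{lemma}
\begin{proof}
Let $Z$ contain each vertex independently with probability $\varepsilon$. Since $\omega$ is infinite and recurrent, $H(x,z):=P_x^\omega(X_{\tau_Z}=z)$ is a probability distribution in $z$. Take an independent Poisson process of unit intensity on $V\times[0,1]\times[0,\infty)$. Among its points $(z,u,t)$ with $u\leq H(x,z)$, choose the one with the least $t$, and let $\zeta(x)$ be its first coordinate. The cells are the level sets of $\zeta$. Taking $F(x,y)=\one_{\{\zeta(x)=y\}}$ in \eqref{mtp} gives $\mathbf{E}|\zeta^{-1}(o)|=1$, so all the cells are finite.

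If the first Poisson point that is eligible for either $x$ or $y$ is eligible for both, then $\zeta(x)=\zeta(y)$. Given $\omega$ and $Z$, this fails with probability at most
\[\sum_z|H(x,z)-H(y,z)|\leq2P_x^\omega(\tau_Z<\tau_y).\]
As $\tau_y$ is almost surely finite, the average of the right-hand side over $Z$ tends to zero with $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{capupper}]
Use the cells of Lemma \ref{cells}. If $W(x)\geq0$ is defined equivariantly, then \eqref{mtp} with $F(x,y)=W(x)\one_{\{y\in C_\varepsilon(x)\}}/|C_\varepsilon(x)|$ gives
\begin{equation}\label{average}
\mathbf{E}W(o)=\mathbf{E}\left(\frac{1}{|C_\varepsilon(o)|}\sum_{x\in C_\varepsilon(o)}W(x)\right).
\end{equation}
By this and \eqref{capsum}, the expectation in the proposition equals
\[\mathbf{E}\left(\one_{\{o\in A\}}\mu(o)^ke^\omega_{A\cap C_\varepsilon(o)}(o)\right)\leq M^k\,\mathbf{E}\left(\one_{\{o\in A\}}e^\omega_{A\cap C_\varepsilon(o)}(o)\right).\]
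Run $k$ walks on $\omega$ from $o$, independently of all the labels. On $\{o\in A\}$, Lemma \ref{hplem} shows that they collide in $A$ at some positive time. Let $Y$ be the site of the first such collision. The last expectation is at most $\mathbf{P}(o\in A,\,Y\notin C_\varepsilon(o))$, which tends to zero by Lemma \ref{cells} and bounded convergence.
\end{proof}

\subsection{Collisions on nested networks}\label{cap-end}

\begin{proof}[Proof of Theorem \ref{mr3}]
Let $W(x):=\one_{\{x\in A\}}\mu^{\omega_x}(x)^ke_A^{\omega_x}(x)^2$. By \eqref{average} and Proposition \ref{caplower},
\[\mathbf{E}W(o)\leq\mathbf{E}\left(\frac{\Cp^\omega(A\cap C_\varepsilon(o))}{|C_\varepsilon(o)|}\right).\]
Letting $\varepsilon\to0$ and applying Proposition \ref{capupper}, we find that $e_A^{\omega_o}(o)=0$ almost surely on $\{o\in A\}$.

Now run $k$ walks on $\omega_o$ from $o$, independently of the labels $\xi$. By the Markov property and what we have just proved, there is probability zero that the walks have a last collision in $A$ and that it takes place at $o$. Suppose that, with positive probability, $\mu(o)\leq M$ and the walks collide only finitely often. On this event, the set of collision sites is finite, and it contains $o$ because of the collision at time zero. Conditionally on the networks and the walks, there is then a positive probability that $\xi_o=1$ and that $\xi$ vanishes at all the other collision sites. In that case, there is a last collision in $A$, and it takes place at $o$. This is a contradiction. Since $M$ was arbitrary, the proof is complete.
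\end{proof}

\section{Collisions of two independent random walks}\label{2coll}

Throughout this section, $S$ is transient. We first realise $\G$ as a member of a nested family in the two-sided trace, and then check that the latter graph is recurrent.

\subsection{The two-sided trace}\label{twosided}

Let $Q$ be the transition matrix of $S$; in case (C), we condition on the graph. There is a positive measure $m$ with $mQ=m$ and $m(o)=1$. In case (A), we take $m\equiv1$, and in case (C), we take $m$ to be proportional to the degree. In case (B), we take $m(x)$ to be proportional to the left Haar measure of the stabiliser of $x$ in the automorphism group. For this choice, the ratio $m(x)/m(y)$ is invariant under automorphisms, and every $F\geq0$ that is invariant under their diagonal action satisfies
\begin{equation}\label{tilted}
\sum_yF(z,y)=\sum_xF(x,z)\frac{m(x)}{m(z)}
\end{equation}
for all $z$ (see \cite[Section 8.2]{LP}). The choice $F=Q$ shows that $mQ=m$.

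Let $(S_{-n})_{n\geq0}$ be the Markov chain started from $o$ with transition matrix
\[\hat{Q}(y,x):=m(x)Q(x,y)/m(y),\]
run independently of $(S_n)_{n\geq0}$. Since $\hat{Q}^n(x,x)=Q^n(x,x)$, this chain is also transient. The \emph{two-sided trace} $\Gb$ is defined in the same way as $\G$, but using all times $n\in\Z$. Up to isomorphism, it is a function of the \emph{pattern} $\{(i,j)\in\Z^2:S_i=S_j\}$.

The law of the pattern is invariant under time shifts. In case (A), this is because the increments are independent and identically distributed, and in case (C), it follows from reversibility. In case (B), fix $0\leq j\leq n$, and let $F(x,y)$ be the probability that the walk started from $x$ is at $y$ at time $j$ and has a prescribed pattern on $[0,n]$. The two sides of \eqref{tilted}, with $z=o$, are then the probabilities of seeing this pattern on $[0,n]$ and on $[-j,n-j]$.

\begin{lemma}\label{transfer}
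If $\Gb$ is almost surely recurrent, then $\G$ almost surely has the infinite collision property. If the heat kernel $\bar{p}$ of $\Gb$ almost surely satisfies $\sum_n\bar{p}_{2n}(o,o)^2=\infty$, then $\G$ almost surely has the infinite triple collision property.
\end{lemma}
\begin{proof}
Each vertex $x$ of $\Gb$ is visited a finite number $\ell(x)$ of times. Choose one of these times, $\sigma(x)$, uniformly and independently for each $x$, and let $\Sigma$ be the set of chosen times. Let $\omega:=\Gb$, and let $\omega_x$ consist of the edges $\{S_n,S_{n+1}\}$ of $\Gb$ with $n\geq\sigma(x)$. This is a nested family. The pattern and $\Sigma$ are jointly shift-invariant. Hence, for $F$ as in \eqref{mtp},
\[\sum_{n\in\Z}E\left(\one_{\{0,n\in\Sigma\}}F(S_0,S_n)\right)=\sum_{n\in\Z}E\left(\one_{\{-n,0\in\Sigma\}}F(S_{-n},S_0)\right).\]
This says that \eqref{mtp} holds under $\mathbf{P}:=P(\cdot\,|\,0\in\Sigma)$. Since $P(0\in\Sigma\,|\,S)=1/\ell(o)$ and $\mu^\omega(o)\leq2\ell(o)$, we also have $\mathbf{E}\mu^\omega(o)<\infty$. Either hypothesis of the lemma implies that $\omega$ is recurrent, so Theorem \ref{mr3} applies. As $\omega_o=\G$ on $\{0\in\Sigma\}$, the conclusions hold $\mathbf{P}$-almost surely. They then hold $P$-almost surely, because $P(0\in\Sigma\,|\,S)>0$.
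\end{proof}

\subsection{Recurrence}

\begin{proposition}\label{recurrent}
The graph $\Gb$ is almost surely recurrent.
\end{proposition}

When $\hat{Q}=Q$, and so in particular for simple random walk on $\Z^3$, this is due to Benjamini, Gurel-Gurevich and Lyons \cite{BGL}, who showed that any finite union of traces of a reversible chain is recurrent. Benjamini and Hermon \cite{BH} treated the one-sided trace of an irreducible chain with an invariant measure. In the general case, we need test functions that work for $Q$ and $\hat{Q}$ simultaneously.

\begin{proof}
Let $U:=\sum_{n\geq0}Q^n$. Choose a strictly positive function $\beta$ on the state space with
\[\beta(o)=1,\qquad\sum_xm(x)\beta(x)\leq2,\qquad B:=\sum_x\beta(x)U(x,x)<\infty.\]
For $\theta\in(0,1]$, let $h_\theta:=\sum_{n\geq0}\theta^nQ^n\beta$. Then
\[h_\theta=\beta+\theta Qh_\theta,\qquad0<h_\theta\leq B,\qquad h_1\geq U(\cdot,o).\]
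For $\theta<1$, we moreover have
\begin{equation}\label{summable}
\sum_xm(x)h_\theta(x)\leq\frac{2}{1-\theta},\qquad\sum_{n\geq0}Eh_\theta(S_n)\leq\frac{B}{1-\theta},\qquad\sum_{n\geq0}Eh_\theta(S_{-n})\leq\frac{2B}{1-\theta}.
\end{equation}
The third bound follows from the first, because the backward chain makes $m(x)U(x,o)$ visits to $x$ on average.

For $a>0$, let $\phi(s):=\min\{1,(s/a-1)^+\}$ and $f_{a,\theta}:=\phi\circ h_\theta$. By \eqref{summable}, if $\theta<1$, then $f_{a,\theta}$ almost surely has finite support in $\Gb$. The energy of a function $f$ on $\Gb$ is at most $D^+(f)+D^-(f)$, where these terms are the sums of $(f(S_{n+1})-f(S_n))^2$ over $n\geq0$ and over $n<0$, respectively. We estimate them separately.

For $D^+$, let $v:=(2a-h_\theta)^+$. Since $Qh_\theta\leq h_\theta+(1-\theta)Qh_\theta$, Jensen's inequality gives $Qv\geq v-(1-\theta)Qh_\theta$. Therefore
\[E\left((v(S_{n+1})-v(S_n))^2\right)\leq E\left(v(S_{n+1})^2-v(S_n)^2\right)+4a(1-\theta)Eh_\theta(S_{n+1}).\]
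The increments of $f_{a,\theta}$ are at most those of $v/a$ in absolute value. Summing over $n$, we obtain
\begin{equation}\label{forward}
ED^+(f_{a,\theta})\leq4+4B/a\quad(\theta<1),\qquad ED^+(f_{a,1})\leq4.
\end{equation}

For $D^-$, the definition of $\hat{Q}$ gives
\[ED^-(f)=\sum_{x,y}m(x)Q(x,y)U(y,o)(f(x)-f(y))^2.\]
Let $\Phi(s):=\int_0^s\phi(r)dr$, and
\[J(s,t):=\Phi(t)-\Phi(s)-\phi(s)(t-s)=\int_s^t(\phi(r)-\phi(s))dr.\]
We claim that
\begin{equation}\label{bregman}
J(s,t)\geq\max\{a/2,\,t/8\}\,(\phi(t)-\phi(s))^2,\qquad\forall s,t\geq0.
\end{equation}
The bound with $a/2$ holds because $\phi$ is monotone and has Lipschitz constant $1/a$. This settles the case $t\leq4a$. If $t>4a$ and $\phi(s)\neq\phi(t)$, then $s<2a$, and so $J(s,t)\geq(t-2a)(1-\phi(s))$, which also suffices. For $\theta<1$, we have $0\leq\Phi(h_\theta)\leq h_\theta\in\ell^1(m)$. The invariance of $m$ thus cancels the terms involving $\Phi$, leaving
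\[\sum_{x,y}m(x)Q(x,y)J(h_\theta(x),h_\theta(y))=\sum_xm(x)\phi(h_\theta(x))(h_\theta-Qh_\theta)(x)\leq\sum_xm(x)\beta(x)\leq2.\]
We combine this with \eqref{bregman} in two ways. First we use the factor $a/2$ and the bound $U(\cdot,o)\leq B$. Then we use the factor $t/8$, Fatou's lemma as $\theta\uparrow1$, and the bound $U(\cdot,o)\leq h_1$. The results are
\begin{equation}\label{backward}
ED^-(f_{a,\theta})\leq4B/a\quad(\theta<1),\qquad ED^-(f_{a,1})\leq16.
\end{equation}

Let $\mathbf{D}_0$ be the closure of the finitely supported functions on $\Gb$ in the norm $(\En(f)+f(o)^2)^{1/2}$. By weak compactness, $\mathbf{D}_0$ contains every pointwise limit of a bounded sequence of its elements. For fixed $a$, the bounds \eqref{forward} and \eqref{backward} and Fatou's lemma show that, almost surely, $\En(f_{a,\theta})$ is bounded along some sequence $\theta\uparrow1$. Hence $f_{a,1}\in\mathbf{D}_0$. In the same way, $\En(f_{1/j,1})$ is almost surely bounded along some sequence of integers $j\to\infty$. Since $h_1>0$, we have $f_{1/j,1}\to1$ pointwise, and so $1\in\mathbf{D}_0$. This is equivalent to recurrence \cite[Theorem 2.12]{Woess}.
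\end{proof}

\begin{proof}[Proof of Theorem \ref{mr1}]
Combine Proposition \ref{recurrent} with Lemma \ref{transfer}.
\end{proof}

\section{Heat kernel bounds}\label{hksec}

In this section, $S$ is transient and as in (A) or (B). We write
\[u_n:=P(S_n=o),\qquad\gamma:=P(o\notin S[1,\infty))>0.\]
In these two cases, $Q$ and $\hat{Q}$ are invariant under a transitive group. The restrictions of the pattern to time intervals that overlap at most in their endpoints are therefore independent. In particular, the pattern is ergodic. By counting the times after which the current site is never revisited, we obtain
\begin{equation}\label{range}
E|S[0,n]|\geq\gamma(n+1),\qquad\liminf_{n\to\infty}n^{-1}|S[0,n]|\geq\gamma\quad\text{almost surely}.
\end{equation}
We also recall that, on any network, $p_{2n}(x,x)$ is non-increasing in $n$.

\subsection{Heat kernel lower bound}

\begin{proposition}\label{hklower}
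If $u_n=O(n^{-2})$, then $\sum_n\bar{p}_{2n}(o,o)^2=\infty$ almost surely.
\end{proposition}

Call $i\in\Z$ an \emph{$n$-cut time} if $S[i-n,i]\cap S[i+1,i+n]=\emptyset$, and let $q(n)$ be the probability of this event. For $\Z^4$, the true order of $q(n)$ is $(\log n)^{-1/2}$. We can manage with the following weaker bound, which comes from a classical last intersection argument (cf.\ \cite[Chapter 3]{Law}).

\begin{lemma}\label{cutlem}
If $u_n=O(n^{-2})$, then $q(n)\geq c/\log n$ for all large $n$.
\end{lemma}
\begin{proof}
Let $N:=n^2$. Among the pairs $(i,j)\in[0,N]^2$ with $S_{-i}=S_j$, which include $(0,0)$, take one with $j$ maximal. If $i,j\leq N-n$, then $S[-i-n,-i]\cap S[j+1,j+n]=\emptyset$. For fixed $(i,j)$, the event $S_{-i}=S_j$ has probability $u_{i+j}$. Given this event, the non-intersection has probability $q(n)$, by the Markov property of the two chains and transitivity. A union bound thus gives
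\[1\leq q(n)\sum_{i,j\leq N}u_{i+j}+\sum_{\substack{i,j\leq N\\ \max\{i,j\}>N-n}}u_{i+j}\leq Cq(n)\log n+\frac{C}{n}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{hklower}]
We first select scales on which $q$ is nearly constant. Let $J$ be a large power of two. For $k\in[J,2J)$, set
\[n:=2^k,\qquad n_-:=n/J^3,\qquad n_+:=nJ^3.\]
Since $q$ is non-increasing, telescoping and Lemma \ref{cutlem} give
\[\sum_{k=J}^{2J-1}\log\frac{q(n_-)}{q(n_+)}\leq6\log_2J\cdot\log\frac{1}{q(4^JJ^3)}\leq C(\log J)^2.\]
Hence at least half of the summands are at most $2C(\log J)^2/J$. Call the corresponding values of $k$ \emph{good}. Taking all large $J$ together, we have $\sum_{k\text{ good}}1/k=\infty$, and $q(n_+)/q(n_-)\to1$ as $k\to\infty$ through good values. All limits below are taken in this way.

Fix an interval of $n$ consecutive times, and let $N_-$ and $N_+$ be the numbers of $n_-$-cut times and $n_+$-cut times that it contains. The events counted by $N_-$ are independent at distances of $2n_-$ or more, so
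\[\frac{\mathrm{Var}(N_-)}{(EN_-)^2}\leq\frac{4n_-}{nq(n_-)}\leq CJ^{-2}.\]
Also, $N_+\leq N_-$ and $E(N_--N_+)=o(EN_-)$. It follows that $P(N_+\geq nq(n_-)/2)\to1$. Consequently, for $r:=\lceil c_1n/k\rceil$ with a suitably small constant $c_1>0$, the following both hold with probability tending to one.
\begin{itemize}
\item[(i)] There are $n_+$-cut times $-2n\leq a_r<\dots<a_1<-n$ and $n\leq b_1<\dots<b_r<2n$.
\item[(ii)] There are no $i,j$ with $|i|\leq2n$, $|j-i|\geq n_+$ and $S_i=S_j$.
\end{itemize}
For (ii), we have used that the expected number of such pairs is at most $Cn/n_+$.

Suppose that (i) and (ii) hold, and let $U_l:=S[a_l+1,b_l]$. A visit to $U_l$ at a time outside $[a_l+1,b_l]$ would contradict either (ii) or the fact that $a_l$ and $b_l$ are $n_+$-cut times. So the function $f:=r^{-1}\sum_{l=1}^r\one_{U_l}$ satisfies
\[f(S_j)=r^{-1}\,|\{l:\:a_l<j\leq b_l\}|,\qquad\forall j\in\Z.\]
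In particular, $f=1$ on $S[0,n]$, $f=0$ off $U_r$, and the energy of $f$ on $\Gb$ is at most $2/r$. Writing $\mu$ for the degree measure of $\Gb$, we also have $\mu(U_r)\leq8n$.

Let $\Pi$ be the transition operator of the walk on $\Gb$. Since $1-\lambda^t\leq t(1-\lambda)$ for $\lambda\in[-1,1]$ and $t\in\mathbb{N}$, the spectral theorem gives
\[\sum_{x\in S[0,n]}P_x^{\Gb}(X_t\notin U_r)\leq\sum_x\mu(x)E_x^{\Gb}\left((f(X_t)-f(x))^2\right)=2\langle f,(I-\Pi^t)f\rangle_\mu\leq2t\En(f)\leq\frac{4t}{r}.\]
Take $t=t_k:=\lfloor\gamma nr/32\rfloor$. Then all but at most $\gamma n/4$ of the vertices $x\in S[0,n]$ satisfy $P_x^{\Gb}(X_t\in U_r)\geq1/2$. For these vertices, the Cauchy--Schwarz inequality yields
\[\bar{p}_{2t}(x,x)\geq\frac{P_x^{\Gb}(X_t\in U_r)^2}{\mu(U_r)}\geq\frac{1}{32n}.\]
Let $B_k$ be the event that $\bar{p}_{2t_k}(o,o)\geq1/(32n)$. By shift invariance, $(n+1)P(B_k)$ is the expected number of $i\in[0,n]$ such that $\bar{p}_{2t_k}(S_i,S_i)\geq1/(32n)$. By \eqref{range}, this is at least $\gamma(n+1)-\gamma n/4-o(n)$. Thus $P(B_k)\geq\gamma/2$ for all large good $k$.

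Finally, $t_k$ is asymptotic to a constant multiple of $4^k/k$, so the intervals $(t_k/2,t_k]$ are disjoint for large $k$. By the monotonicity of $\bar{p}_{2t}(o,o)$, there is a deterministic $k_0$ such that
\[T:=\sum_t\bar{p}_{2t}(o,o)^2\geq\sum_{k\geq k_0,\ k\text{ good}}\frac{c}{k}\one_{B_k}.\]
If $T$ were almost surely finite, then we could choose $L$ with $P(T>L)\leq\gamma/4$. This would give $L\geq E(T\one_{\{T\leq L\}})=\infty$. Hence $P(T=\infty)>0$. The divergence of $\sum_t\bar{p}_{2t}(x,x)^2$ does not depend on the vertex $x$, so it is a shift-invariant event for the pattern. By ergodicity, it has probability one.
\end{proof}

\subsection{Heat kernel upper bound}

\begin{proposition}\label{hkupper}
Let $S$ be as in (B), and suppose that $cn^{-3/2}\leq u_{2n}\leq Cn^{-3/2}$ for $n\geq1$. Almost surely, the heat kernel of $\G$ satisfies $p_{2t}(o,o)\leq Ct^{-1/2}(\log t)^{-2}$ for all large $t$.
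\end{proposition}

For $\Z^3$, a stronger bound is known; see \cite[Remark 1.4(c)]{CSW}. We start from a version of the standard estimate of the Green function in terms of volume and resistance, which will be used again in Section \ref{exsec}.

\begin{lemma}\label{flow}
Let $K$ be a finite non-empty set of vertices in an infinite, connected, locally finite graph. Suppose that there is a finitely supported unit flow of energy at most $R$ from $o$ to the uniform distribution on $K$. Then, for $t\geq1$,
\[g(t):=\sum_{s=0}^tp_s(o,o)\leq4\left(R+\frac{t}{|K|}\right).\]
\end{lemma}
\begin{proof}
Let $f:=\sum_{s\geq0}(1+1/t)^{-s-1}p_s(o,\cdot)$. The resolvent equation gives $\En(f)+\|f\|^2/t=f(o)$, where the norm is that of $\ell^2$ with respect to the degree measure. The average of $f$ over $K$ is at most $\|f\||K|^{-1/2}$, and it differs from $f(o)$ by at most $(R\En(f))^{1/2}$. By the Cauchy--Schwarz inequality, $f(o)^2\leq(R+t/|K|)f(o)$. The result follows because $(1+1/t)^{t+1}\leq4$.
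\end{proof}

Taking $K$ to be a self-avoiding path with $\lceil\sqrt{t}\rceil$ vertices, and applying the Cauchy--Schwarz inequality off the diagonal, we recover the well-known bound
\begin{equation}\label{universal}
p_t(x,y)\leq C(t+1)^{-1/2},
\end{equation}
which holds on every such graph. To improve on it, we show that the trace has sublinear diameter. Let $D(a,b)$ be the intrinsic diameter of the graph traced by $S$ during $[a,b]$, and put $\psi(n):=ED(0,n)/n$.

\begin{lemma}\label{diam}
Under the assumptions of Proposition \ref{hkupper}, $\psi(n)\leq C\exp(-c\sqrt{\log n})$.
\end{lemma}
\begin{proof}
Let $Z$ be the number of pairs $(i,j)\in[0,n]\times[2n,3n]$ with $S_i=S_j$. Then $EZ\geq c\sqrt{n}$. The matrix $Q$ is symmetric, and its powers satisfy $Q^l(x,y)\leq u_{2\lfloor l/2\rfloor}$. Consider two pairs $(i,j)$ and $(i',j')$ in this rectangle. The interval between $\max\{i,i'\}$ and $\min\{j,j'\}$ has length at least $n$. Bounding the transition probability across it, we get
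\[P(S_i=S_j,\ S_{i'}=S_{j'})\leq Cn^{-3/2}\sum_yQ^{|i-i'|}(o,y)Q^{|j-j'|}(o,y)=Cn^{-3/2}u_{|i-i'|+|j-j'|}.\]
Hence $EZ^2\leq Cn$. By the second moment method, there is a $\kappa\in(0,1)$ such that $P(Z>0)\geq\kappa$ for all $n$.

Now suppose that $n=Kl$ for positive integers $K$ and $l$. Split each third of $[0,3n]$ into $K$ intervals of length $l$, and let $T_1,T_2,T_3$ be the sums of $D$ over the intervals in the respective thirds. We always have $D(0,3n)\leq T_1+T_2+T_3$, so that $\psi(3Kl)\leq\psi(l)$. If $Z>0$, then the traces of any two of the thirds intersect, and so
\[D(0,3n)\leq T_1+T_2+T_3-\min_iT_i.\]
We have $ET_i=n\psi(l)$ and $\mathrm{Var}(T_i)\leq Kl^2\psi(l)$, whence $P(T_i<n\psi(l)/2)\leq4/(K\psi(l))$. If $K\psi(l)\geq24/\kappa$, it follows that $Z>0$ and $\min_iT_i\geq n\psi(l)/2$ with probability at least $\kappa/2$. In that case,
\[\psi(3Kl)\leq\rho\,\psi(l),\qquad\text{where }\rho:=1-\kappa/12.\]

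Define $l_0:=1$ and $l_{j+1}:=3\lceil24\kappa^{-1}\rho^{-j-1}\rceil l_j$. We claim that $\psi(l_j)\leq\rho^j$. Indeed, this is clear for $j=0$. For the induction step, either $\psi(l_j)\leq\rho^{j+1}$ already, or the last display applies with $l=l_j$. Since $\log l_j\leq Cj^2$, the largest $j$ with $l_j\leq\sqrt{n}$ is at least $c\sqrt{\log n}-1$. Splitting $[0,n]$ into intervals of length $l_j$ and a remainder gives $\psi(n)\leq\rho^j+n^{-1/2}$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hkupper}]
By Lemma \ref{diam}, Markov's inequality, the Borel--Cantelli lemma and \eqref{range}, it almost surely holds for all large powers of two $n$ that
\[D(0,n)\leq n(\log n)^{-4},\qquad|S[0,n]|\geq\gamma n/2.\]
Averaging the unit flows along geodesics shows that Lemma \ref{flow} applies to $\G$ with $K=S[0,n]$ and $R=D(0,n)$. Choosing $n$ within a factor of two of $\sqrt{t}(\log t)^2$, we obtain $g(2t)\leq C\sqrt{t}(\log t)^{-2}$. It remains to note that $p_{2t}(o,o)\leq g(2t)/t$.
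\end{proof}

\section{Collisions of three independent random walks}\label{3coll}

Proposition \ref{hklower} and Lemma \ref{transfer} together show that $\G$ almost surely has the infinite triple collision property whenever $S$ is as in (A) or (B) and $u_n=O(n^{-2})$. To complete the classification, we use the following facts about simple random walk on a transitive graph of growth degree $d$ (see \cite{HSC} and \cite[Sections 5 and 14]{Woess}). If $d<\infty$, then $cn^{-d/2}\leq u_{2n}\leq Cn^{-d/2}$ for $n\geq1$. If $d=\infty$, then $u_{2n}$ decays faster than any power of $n$. Recall also that $Q^n(x,y)\leq u_{2\lfloor n/2\rfloor}$.

\begin{proof}[Proof of Theorem \ref{mr2}]
If $d\geq4$, then $u_n=O(n^{-2})$, and the result follows from the observation above.

If $d=3$, then we apply \eqref{universal} and Proposition \ref{hkupper}. Since the degrees are bounded, the expected number of triple collisions given $\G$ is
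\[\sum_t\sum_yP_o^{\G}(X_t=y)^3\leq C\sum_tp_{2t}(o,o)\sup_yp_t(o,y).\]
Almost surely, the summands on the right are $O(t^{-1}(\log t)^{-2})$, and so the sum is finite.

If $d\leq2$, then $S$ is recurrent and $\G$ is the whole graph. By transitivity, the triple collision times form a renewal process. Their number is thus almost surely infinite if its mean $\sum_t\sum_yQ^t(o,y)^3$ is infinite, and almost surely finite otherwise. The inner sum lies between $u_{2t}^2$ and $u_{2\lfloor t/2\rfloor}^2$. The mean is therefore infinite for $d=1$ and finite for $d=2$.
\end{proof}

\section{A trace with finitely many collisions}\label{exsec}

We finish by proving Theorem \ref{mr4}. The tree is designed so that the trace contains many large traps at each scale, while any particular trap is hard to reach. Two walks on the trace then spend almost all their time in traps, but choose different ones.

For $j\geq1$, let $h_j$ be the power of two in $[(j+1)^5,2(j+1)^5)$. Define a finite rooted tree $T_j$ as follows.
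\begin{itemize}
\setlength{\itemsep}{0pt}
\item The root has a single child, from which grows a full binary tree with $h_j^2$ leaves.
\item From each of these leaves runs a path of $h_j$ edges, whose far endpoint we call a \emph{gate}.
\item From each gate grows a full binary tree of depth $j$.
\end{itemize}
Thus $T_j$ has $h_j^22^j$ leaves, all at the same depth $\Lambda_j\leq3h_j$. Now take an infinite binary tree with root $o$, which we call the \emph{backbone}. For each $j\geq1$, identify every backbone vertex of generation $j$ with the root of its own copy of $T_j$. The resulting tree has maximal degree four. Let $S$ be simple random walk on it, started from $o$, and let $\G$ be its trace.

When $S$ is observed only on the backbone, its generation moves up, moves down or stays put with probabilities $1/2$, $1/4$ and $1/4$, except at $o$. Hence $S$ is transient, and
\begin{equation}\label{visits}
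\text{the expected number of visits to generation $j$ of the backbone is at most $C$,}
\end{equation}
uniformly in $j$. By gambler's ruin, an excursion of $S$ into a copy of $T_j$ visits a given vertex at depth $l\geq1$ with probability $1/l$.

\begin{lemma}\label{exgreen}
Almost surely, the function $g$ of Lemma \ref{flow} for the graph $\G$ satisfies $g(2^{n+1})\leq Cn$ for all large $n$.
\end{lemma}
\begin{proof}
Let $K$ be the set of leaves visited by one excursion into $T_j$. Then
\[N:=E|K|=h_j^22^j/\Lambda_j\geq2^{j+1}.\]
For leaves $x$ and $y$, write $|x\wedge y|\geq1$ for the depth of their last common ancestor. A walk started from $x$ reaches $y$ before the root with probability $|x\wedge y|/\Lambda_j$, and so
\[P(x,y\in K)\leq2|x\wedge y|/\Lambda_j^2.\]
If $x$ and $y$ are chosen independently and uniformly, then $|x\wedge y|\leq3h_j$, and $|x\wedge y|>i$ with probability $2^{-i}$ for $i\leq2\log_2h_j$. The mean of $|x\wedge y|^2$ is thus bounded uniformly in $j$. It follows that
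\[E\left(|K|^2\right)\leq E\sum_{x,y\in K}|x\wedge y|\leq CN^2.\]
By the Paley--Zygmund and Markov inequalities, there are constants $c_2,C_2>0$ such that, with probability at least $c_2$,
\begin{equation}\label{success}
|K|\geq N/2\geq2^j\qquad\text{and}\qquad|K|^{-2}\sum_{x,y\in K}|x\wedge y|\leq C_2.
\end{equation}
The second quantity is the energy of the unit flow from the root of $T_j$ to the uniform distribution on $K$.

Call $j$ \emph{successful} if $S$, on first reaching generation $j$ of the backbone, immediately makes an excursion into the attached copy of $T_j$ that satisfies \eqref{success}. By the strong Markov property, these events are independent, and each has probability at least $c_2/4$. So, almost surely, $[n,2n]$ contains a successful $j$ for every large $n$. Extend the corresponding flow back to $o$ along the backbone. Lemma \ref{flow} then applies with $R=2n+C_2$ and $|K|\geq2^n$.
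\end{proof}

\begin{proof}[Proof of Theorem \ref{mr4}]
Let $Z_n$ consist of those vertices of $\G$ that are either backbone vertices of generation $n^3$, or gates in a copy of $T_j$ with $n/4\leq j<n^3$. Let $W_n$ be the component of $o$ in $\G\setminus Z_n$. The tree $T_j$ has at most $Ch_j^3$ vertices up to and including its gates, and at most $h_j^22^{j+1}$ beyond them. Write $|z|$ for the distance from $o$ to $z$. By \eqref{visits},
\begin{equation}\label{exmeans}
E|W_n|\leq C2^{n/3},\qquad E\sum_{z\in Z_n}|z|^{-2}\leq Cn^{-6}+C\sum_{j\geq n/4}h_j^2\cdot h_j^{-1}\cdot h_j^{-2}\leq Cn^{-4}.
\end{equation}

Now fix $\G$ and put $t:=2^{n+1}$. The walk on $\G$ makes $\deg(o)g(t)$ visits to $o$ by time $t$ on average. Each visit starts an excursion that reaches $z$ with probability $1/(\deg(o)|z|)$. Therefore $P_o^{\G}(\tau_z\leq t)\leq g(t)/|z|$. Moreover, symmetry and the strong Markov property at $\tau_o$ give $\sum_{s\leq t}p_s(o,x)\leq g(t)$ for every $x$. Together with \eqref{universal}, this implies
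\[\sum_{t/2<s\leq t}P_o^{\G}(X_s=x)^2\leq Ct^{-1/2}g(t).\]
For a collision to occur outside $W_n$ by time $t$, both walks must have visited the same point of $Z_n$. Thus, by Lemma \ref{exgreen}, it almost surely holds for large $n$ that the conditional probability given $\G$ of a collision during $(2^n,2^{n+1}]$ is at most
\[Cn2^{-n/2}|W_n|+Cn^2\sum_{z\in Z_n}|z|^{-2}.\]
By \eqref{exmeans}, the sum of these quantities over $n$ has finite expectation, and so it is almost surely finite. The Borel--Cantelli lemma completes the proof.
\end{proof}

\end{document}
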